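\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zero sets of supersolutions]{Zero sets of positive supersolutions to Schr\"odinger equations with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
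We determine which sets have the form $\{u=0\}$ for a finely continuous $u\ge0$ satisfying $-Au+Vu\ge0$, a question that goes back to H.~Brezis. The potential is any Borel function with values in $[0,\infty]$, or a measure. The operator is a Markov generator with a Green function, and it need not be symmetric or irreducible. Our condition is necessary and sufficient, and it involves no exceptional sets. When there is a dual process, we express the condition through Green functions and obtain an explicit criterion for the strong maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $E$ is a locally compact separable metric space with a Radon measure $m$, and $A$ is the generator on $L^2(E;m)$ of a standard Markov process $X$ for which $m$ is subinvariant. We require that $1-A$ have a Green function $G_1$. The operator need not be self-adjoint, and $G_1$ may vanish on large sets.

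{\bf Formulation of the problem.} Let $V:E\to[0,\infty]$ be a Borel function. By a \emph{supersolution} we mean a function $u\in L^1(E;m)+L^\infty(E;m)$ with $Vu\in L^1(E;m)$ that satisfies
\begin{equation}\label{eq.main}
-Au+Vu\ge0,\qquad u\ge0,
\end{equation}
in the weak sense (Definition \ref{def.sup}). Brezis asked what the set $\{u=0\}$ can look like (see \cite{Ancona,BB,K}).

The first answers bound the size of this set for elliptic operators of second order. If $u$ is non-trivial and $V\in L^1_{loc}$, the set has Newtonian capacity zero (Ancona \cite{Ancona}; see also \cite{BB,BP}). If $A=\Delta$ and $V\in L^p$ with $p>1$, it has $W^{2,p}$-capacity zero (Orsina and Ponce \cite{OP16}).

Klimsiak \cite{K} located the zeros by means of the set
\[
N_V=\Big\{x\in E:\int_WG_1(x,y)V(y)\,m(dy)=\infty\text{ for every finely open }W\ni x\Big\}.
\]
He assumed that $A$ is self-adjoint, that its Green function is strictly positive, and that $V\cdot m$ is a smooth measure, which makes $N_V$ polar. His main theorem says that $u$ has a version that is finely continuous on $E_V=E\setminus N_V$, and that this version has no zero in $E_V$ unless $u$ is trivial.

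For non-smooth $V$ the zero set may have interior points, and there may be no non-trivial supersolution at all. Bertsch, Smarrazzo and Tesei \cite{BST} settled the case of the second derivative on an interval. Orsina and Ponce \cite{OP20} treated the Laplacian in a smooth bounded domain with any Borel $V$. They defined the universal zero-set as the set of common zeros of the solutions of the Dirichlet problem with bounded positive data, and proved a strong maximum principle in each Sobolev-connected component of its complement (see also \cite{BOP}). G\'omez-Castro and V\'azquez \cite{GV} studied the universal zero-set of fractional Laplacians when $V$ has finitely many singular points.

For non-smooth potentials these results concern particular symmetric operators. For smooth potentials, \cite{K} does not say which subsets of $N_V$ occur. For instance, if $V\in L^1$, then $u\equiv1$ is a supersolution, however large $N_V$ is.

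{\bf Main results of the paper.} We remove the three assumptions of \cite{K} listed above, and we replace the inclusion $\{u=0\}\subset N_V$ by a necessary and sufficient condition. Define the \emph{cost} of a piece of path by
\[
\kappa(s,t)=\int_s^tV(X_r)\,dr .
\]
A time $s>0$ is \emph{singular} if $\kappa(r,s)=\infty$ for all $r<s$. Let $\zeta$ be the lifetime of $X$. A Borel set $F$ is \emph{$V$-absorbing} if, from every starting point, almost every path has the following property for all $0\le s\le t<\zeta$:
\begin{equation}\label{eq.abs}
\kappa(s,t)<\infty\ \text{ and }\ (X_s\in F\text{ or $s$ is singular})\quad\Longrightarrow\quad X_t\in F .
\end{equation}
For $V=0$ these are the usual absorbing sets. We write $G_1^W$ for the Green function of $1-A$ in a finely open set $W$. The first result (Theorem \ref{th.prop}) says that zeros travel along paths of finite cost.

\begin{quote}
\textbf{Theorem 1.} Every supersolution $u$ has an $m$-version $\check u$ that is finely continuous on $E_V$ and whose zero set is $V$-absorbing. If $\check u(x)=0$ for some $x\in E_V$, then $u=0$ a.e.\ on $N_V\cup\{G_1^{E_V}(x,\cdot)>0\}$.
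\end{quote}

In the setting of \cite{K} we have $G_1^{E_V}(x,\cdot)=G_1(x,\cdot)>0$, so this contains \cite[Theorem 1]{K}. Our main result (Theorem \ref{th.char}) shows that, apart from one obvious requirement, nothing else restricts the zero set.

\begin{quote}
\textbf{Theorem 2.} A set $F\subset E$ is the zero set of a finely continuous supersolution if and only if
\begin{enumerate}
\item[(Z1)] $F=\{\phi=0\}$ for some finely continuous $\phi\ge0$ with $V\phi\in L^1(E;m)$, and
\item[(Z2)] $F$ is $V$-absorbing.
\end{enumerate}
\end{quote}

Suppose now that the adjoint $A^*$ also generates a standard process, and mark the objects attached to $A^*$ with a hat. In particular, $\hat\omega_W(y,\cdot)$ is the harmonic measure of $W$ for $A^*$. Condition (Z2) can then be stated analytically. Put
\begin{align*}
H_V=\hat N_V\cup\Big\{y\in E:\ &\text{there is a cofinely open $W\ni y$ such that}\\
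&\int_W\hat G_1^W(y,z)V(z)\,m(dz)<\infty\ \text{ and }\ \hat\omega_W(y,\hat N_V)>0\Big\}.
\end{align*}

\begin{quote}
\textbf{Theorem 3.} A set $F$ is the zero set of a finely continuous supersolution if and only if it satisfies (Z1), $m(H_V\setminus F)=0$, and $G_1^{E_V}(x,\cdot)=0$ a.e.\ outside $F$ for every $x\in F\setminus N_V$.
\end{quote}

Thus zeros are allowed on $N_V$, they are forced a.e.\ on $H_V$, and in $E_V$ they spread as if there were no potential. In Brezis' original setting ($A=\Delta$ in a domain of $\BR^d$, $d\ge3$, and $V\in L^1_{loc}$) the answer is very simple: \emph{the zero sets of non-trivial finely continuous supersolutions are exactly the $G_\delta$ subsets of $N_V$} (Example \ref{ex.lap}).

By \cite[Theorem 4]{K}, in the symmetric case the strong maximum principle (SMP) holds if and only if $N_V=\emptyset$ or there is no non-trivial supersolution. That theorem does not say when the second alternative occurs. Theorem \ref{th.smp} decides this, again under duality.

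\begin{quote}
\textbf{Theorem 4.} A non-trivial supersolution exists if and only if $H_V\ne E$. If $G_1>0$, the SMP holds for $-A+V$ if and only if $N_V=\emptyset$ or $H_V=E$. If in addition points are polar, the SMP holds for all potentials $V'\le V$ if and only if $N_V=\emptyset$.
\end{quote}

{\bf Measure potentials.} Under duality we prove Theorems 1--4 with $V\cdot m$ replaced by any countable sum of finite measures that charge no semipolar set. This class contains all smooth measures. For the operators of \cite{K} we also allow measures that charge polar sets (Proposition \ref{prop.conc}). We do not treat measures carried by semipolar sets that are not polar; such sets occur only without symmetry.

{\bf Markov operators.} All four theorems apply to the symmetric Dirichlet operators of \cite{K}, to L\'evy operators with a Green function in any open set, symmetric or not, and to the heat operator. Without symmetry the adjoint in the definition of $H_V$ is essential (Example \ref{ex.heat}). The Green function cannot be dispensed with in a pointwise theory (Remark \ref{rem.green}).

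{\bf Final comments.} The reduction to excessive functions in Lemma \ref{lem.exc}, and the use of the Feynman--Kac semigroup to regularize $u$ on $E_V$, come from \cite{K}. The description of a strong maximum principle by paths goes back to Stroock and Varadhan \cite{SV}. Additive functionals with infinite values were studied in \cite{BDM,Sturm,G95}, and \eqref{eq.res} below is a last exit decomposition of the kind found in \cite{GS}. The definition of $H_V$ is modelled on the link between Hopf's lemma and non-existence observed in \cite{BST,OP20}.

The main difficulty is that \eqref{eq.abs} must hold for all $s$ at once, including last exit times from $F$. The Markov property is not available at such times, so the Feynman--Kac formula alone gives no information. Lemma \ref{lem.key} overcomes this by an upcrossing argument. It takes the place of Hopf's lemma and uses no geometry.

\section{Notation and standing assumptions}

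Sets and functions on $E$ are Borel, ``positive'' means non-negative, and $0\cdot\infty=0$. Functions vanish at the cemetery point. We write $\langle f,g\rangle=\int fg\,dm$. The abbreviation ``a.e.'' refers to $m$, and ``a.s.'' means $P_x$-a.s.\ for every $x\in E$.

\subsection{Markov operators and potential theory}

Let $X=(X_t,P_x,\FF_t,\theta_t,\zeta)$ be a standard process on $E$ in the sense of \cite{BG}, with semigroup $(P_t)$ and resolvent $(R_\alpha)$. We always assume:
\begin{enumerate}
\item[(A1)] $\int P_tf\,dm\le\int f\,dm$ for $f\ge0$ and $t>0$;
\item[(A2)] $R_\alpha f(x)=\int G_\alpha(x,y)f(y)\,m(dy)$ for all $x\in E$, $\alpha>0$ and $f\ge0$.
\end{enumerate}
By (A1) and the right continuity of paths, $(P_t)$ is a strongly continuous contraction semigroup on $L^1(E;m)$ and on $L^2(E;m)$. Its generator on $L^2(E;m)$ is $A$. The resolvent of $A^*$ is $\hat R_\alpha f(y)=\int f(x)G_\alpha(x,y)\,m(dx)$. Where indicated, we also assume:
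\begin{enumerate}
\item[(A3)] $X$ is in duality relative to $m$ with a standard process $\hat X$, in the sense of \cite[Section VI.1]{BG}.
\end{enumerate}
In that case $G_\alpha(x,y)$ is chosen $\alpha$-excessive in $x$ and $\alpha$-coexcessive in $y$, and $\hat G_\alpha(y,x)=G_\alpha(x,y)$. If $A$ is self-adjoint, then (A3) holds with $\hat X=X$.

For a measure $\lambda$ let $R_\alpha\lambda(x)=\int G_\alpha(x,y)\,\lambda(dy)$. We use this notation for measures $h\cdot m$ and, under (A3), for countable sums of finite measures. As $\beta\to\infty$, the functions $\beta\hat R_\beta1$ increase to $1$ a.e., and everywhere under (A3). Hence
\begin{equation}\label{eq.mass}
\beta\int R_\beta\lambda\,dm=\int\beta\hat R_\beta1\,d\lambda\nearrow\lambda(E).
\end{equation}

Put $\sigma_C=\inf\{t>0:X_t\in C\}$ and $\tau_W=\inf\{t\ge0:X_t\notin W\}$. We use the following facts from \cite[Chapters I, II, V]{BG}.
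\begin{enumerate}
\item[(F1)] $\alpha$-excessive functions are Borel and finely continuous. A non-empty finely open set has positive measure, and semipolar sets are $m$-null. If $W$ is finely open, then $X_{\tau_W}\notin W$ a.s.\ on $\{\tau_W<\infty\}$.
\item[(F2)] A function $f$ is finely continuous at $x$ if and only if $f(X_t)\to f(x)$ $P_x$-a.s.\ as $t\searrow0$. If $f$ is finely continuous on $E$, then $f(X)$ is right-continuous a.s.
\item[(F3)] If $w$ is $1$-excessive and finite a.e., then $\{w=\infty\}$ is polar. If $w(x)<\infty$, then $e^{-t}w(X_t)$ is a c\`adl\`ag $P_x$-supermartingale.
\end{enumerate}
Under (A3) we use two more facts.
\begin{enumerate}
\item[(F4)] $X$ and $\hat X$ have the same polar and semipolar sets, and Hunt's switching identity holds \cite[Section VI.1]{BG}:
\[
\BE_x\big[e^{-\sigma_C}G_1(X_{\sigma_C},y)\big]=\hat\BE_y\big[e^{-\hat\sigma_C}G_1(x,\hat X_{\hat\sigma_C})\big].
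\]
So $R_1\lambda(x)=\BE_x[e^{-\sigma_C}R_1\lambda(X_{\sigma_C})]$ if $\lambda$-almost every point is coregular for $C$. The points of $C$ that are not coregular for $C$ form a semipolar set.
\item[(F5)] (Revuz \cite[Sections V, VI]{Revuz}.) Let $\mu$ be a finite measure that charges no semipolar set, with $R_1\mu$ bounded. Then there is a finite positive continuous additive functional $A^\mu$ such that
\begin{equation}\label{eq.revuz}
\BE_x\int_0^\infty e^{-\alpha t}f(X_t)\,dA^\mu_t=R_\alpha(f\cdot\mu)(x),\qquad x\in E,\ \alpha>0,\ f\ge0 .
\end{equation}
\end{enumerate}

\subsection{Potentials and additive functionals}

\begin{definition}
A \emph{potential} is a measure $\nu=V\cdot m$ with $V:E\to[0,\infty]$. Under (A3) we admit, more generally, any countable sum $\nu$ of finite positive measures that charge no semipolar set.
\end{definition}

\begin{lemma}\label{lem.mu}
Every potential has the form $\nu=q\cdot\mu$, where $q:E\to[0,\infty]$, $\mu$ is finite, $m\ll\mu$, $R_1\mu$ is bounded, and \eqref{eq.revuz} holds for some $A^\mu$. Under (A3) one can take the same $\mu$ for $X$ and $\hat X$.
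\end{lemma}
\begin{proof}
If $\nu=V\cdot m$, take $\mu=g\cdot m$ with an integrable $0<g\le1$, and $A^\mu_t=\int_0^tg(X_r)\,dr$.

Assume (A3), and let $\lambda$ be a finite measure charging no semipolar set. By \eqref{eq.mass} and (F3), $\lambda$ is the sum of its restrictions $\lambda_k$ to the sets $C_k=\{k-1\le R_1\lambda<k\}$. We have $R_1\lambda_k\le k$ on the fine closure of $C_k$, hence everywhere by (F4). Repeating this for $\hat X$, we write $\nu+m$ as a countable sum of finite measures $\lambda'_j$ with $R_1\lambda_j'$ and $\hat R_1\lambda_j'$ bounded. Take $\mu=\sum_jc_j\lambda'_j$ with small $c_j>0$, and apply (F5) to $X$ and $\hat X$.
\end{proof}

From now on $\nu=q\cdot\mu$ is a potential. Its \emph{cost} is the atomless random measure
\[
\kappa(dt)=q(X_t)\,dA^\mu_t,\qquad\kappa(s,t)=\int_s^t\kappa(dr).
\]
A continuous additive functional with bounded $1$-potential is determined by that potential \cite[Section IV.2]{BG}. So the cost does not depend on the choice of $\mu$, it is additive in $\nu$, and it equals $V(X_t)\,dt$ if $\nu=V\cdot m$. Singular times and $\nu$-absorbing sets are defined as in the Introduction.

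For a finely open set $W$ put $G_1^W(x,y)=G_1(x,y)-\BE_x[e^{-\tau_W}G_1(X_{\tau_W},y)]$. For each $x$ this is defined for $\mu$-a.e.\ $y$, and the strong Markov property gives
\[
\int G_1^W(x,y)f(y)\,\nu(dy)=\BE_x\int_0^{\tau_W}e^{-t}f(X_t)\,\kappa(dt),\qquad f\ge0 .
\]
We also put $R_1^Wf(x)=\int G_1^W(x,y)f(y)\,m(dy)$ and $\omega_W(x,C)=P_x(\tau_W<\infty,\,X_{\tau_W}\in C)$. The sets $N_\nu$, $E_\nu$ and $H_\nu$ are defined as in the Introduction, with $\nu$ in place of $V\cdot m$. The definition of $N_\nu$ shows that, if $\phi\ge0$ is finely continuous in a fine neighbourhood of $x$, then
\begin{equation}\label{eq.easy}
\phi(x)>0\ \text{ and }\ R_1(\phi\cdot\nu)(x)<\infty\quad\Longrightarrow\quad x\in E_\nu .
\end{equation}

\subsection{The Feynman--Kac resolvent}

Let $\gamma_t=\inf\{s\in[0,t]:\kappa(s,t)<\infty\}$. Observe that
\begin{equation}\label{eq.gamma}
\gamma_t>0\ \text{ and }\ \kappa(\gamma_t,t)<\infty\quad\Longrightarrow\quad\gamma_t\text{ is singular}.
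\end{equation}
For $f\ge0$ and $\alpha\ge0$ define
\begin{align*}
R^\nu_\alpha f(x)&=\BE_x\int_0^\infty e^{-\alpha t-\kappa(0,t)}f(X_t)\,dt,\\
L^\nu_\alpha f(x)&=\BE_x\int_0^\infty e^{-\alpha t-\kappa(\gamma_t,t)}\one_{\{\gamma_t>0\}}f(X_t)\,dt .
\end{align*}
The kernels $R^\nu_\alpha$ satisfy the resolvent equation. The kernel $L^\nu_\alpha$ measures the failure of the usual perturbation formula. By \eqref{eq.gamma},
\begin{equation}\label{eq.L0}
L^\nu_\alpha f\equiv0\quad\text{if $f$ vanishes on a $\nu$-absorbing set.}
\end{equation}

\begin{lemma}\label{lem.res}
Let $f\ge0$ be bounded and $\alpha>0$. Then $R^\nu_\alpha f$ and $L^\nu_\alpha f$ are finely continuous, and
\begin{equation}\label{eq.res}
R_\alpha f=R^\nu_\alpha f+R_\alpha(R^\nu_\alpha f\cdot\nu)+L^\nu_\alpha f\quad\text{on }E.
\end{equation}
Moreover, $\int R^\nu_0f\,d\nu\le\int f\,dm$.
\end{lemma}
\begin{proof}
The function $p=R_\alpha f-R^\nu_\alpha f$ is $\alpha$-excessive, because
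\[
e^{-\alpha s}P_sp(x)=\BE_x\int_s^\infty e^{-\alpha t}f(X_t)\big(1-e^{-\kappa(s,t)}\big)\,dt\nearrow p(x)\quad\text{as }s\searrow0 .
\]
So $R^\nu_\alpha f$ is finely continuous.

For $\gamma_t<r\le t$ we have $\int_r^te^{-\kappa(s,t)}\kappa(ds)=1-e^{-\kappa(r,t)}$, and the integrand vanishes for $s<\gamma_t$. Therefore
\begin{equation}\label{eq.path}
\int_0^te^{-\kappa(s,t)}\,\kappa(ds)=1-e^{-\kappa(\gamma_t,t)}
=1-e^{-\kappa(0,t)}-\one_{\{\gamma_t>0\}}e^{-\kappa(\gamma_t,t)} .
\end{equation}
Multiply by $e^{-\alpha t}f(X_t)$, integrate in $t$ and take expectations. By Fubini's theorem and the strong Markov property, the left side becomes $\BE_x\int_0^\infty e^{-\alpha s}R^\nu_\alpha f(X_s)\,\kappa(ds)$. This proves \eqref{eq.res}, and hence the fine continuity of $L^\nu_\alpha f$.

Finally, let $f$ be integrable and $v=R^\nu_\alpha f$. For $\beta>\alpha$ we have $v=R^\nu_\beta(f+(\beta-\alpha)v)$, so \eqref{eq.res} gives
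\[
v+R_\beta(v\cdot\nu)\le R_\beta f+\beta R_\beta v .
\]
Since $\int\beta R_\beta v\,dm\le\int v\,dm<\infty$, we get $\beta\int R_\beta(v\cdot\nu)\,dm\le\int f\,dm$. Let $\beta\to\infty$, using \eqref{eq.mass}, and then let $\alpha\searrow0$.
\end{proof}

Put
\[
\psi=R^\nu_11,\qquad S=\inf\{t:\kappa(0,t)=\infty\},\qquad\sigma=\inf\{t\ge0:X_t\in N_\nu\}.
\]

\begin{lemma}\label{lem.N}
\begin{enumerate}[\rm(i)]
\item $N_\nu=\{\psi=0\}=\{x:P_x(S=0)=1\}$. In particular, $E_\nu$ is finely open.
\item Almost surely, for every $s$ with $X_s\in E_\nu$ there is $\varepsilon>0$ with $\kappa(s,s+\varepsilon)<\infty$.
\item Almost surely $S\le\sigma$, the events $\{S<\infty,\,\kappa(0,S)<\infty\}$ and $\{\sigma<\infty,\,\kappa(0,\sigma)<\infty\}$ coincide, and $S=\sigma<\zeta$ on them.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The second equality follows from the zero-one law. By \eqref{eq.res}, $R_1(\psi\cdot\nu)\le1$, so $\{\psi>0\}\subset E_\nu$ by \eqref{eq.easy}. Conversely, if $R_1(\one_W\cdot\nu)(x)<\infty$ for a finely open $W\ni x$, then $S\ge\tau_W>0$ $P_x$-a.s.

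(ii) The process $\psi(X)$ is right-continuous, and $\int_0^\infty e^{-t}\psi(X_t)\,\kappa(dt)<\infty$ a.s.

(iii) On $\{\sigma<\infty\}$ we have $X_\sigma\in N_\nu$. So $\sigma<\zeta$ there, and $S\le\sigma$ by (i) and the strong Markov property. If also $\kappa(0,\sigma)<\infty$, then $S=\sigma$. Conversely, if $S<\infty$ and $\kappa(0,S)<\infty$, then $S\circ\theta_S=0$. Hence $X_S\in N_\nu$ a.s.\ on this event, and $\sigma=S$.
\end{proof}

\begin{remark}\label{rem.N}
In \cite{K} the set $N_\nu$ is defined with $G_0$ instead of $G_1$, and $R_0g$ is bounded for some $g>0$. The proof of (i), with $R^\nu_0g$ in place of $\psi$, shows that the two sets are equal. If $\nu$ is a Radon measure, then $N_\nu$ is polar, since $N_\nu\cap W\subset\{R_1(\one_W\cdot\nu)=\infty\}$ for relatively compact open $W$.
\end{remark}

\section{Positive semimartingales near zero}

In this section $(\Omega,(\FF_t),P)$ is any filtered probability space satisfying the usual conditions, and $\kappa(dt)=q_t\,dC_t$. Here $C$ is a finite continuous increasing adapted process, and $q$ is a progressive process with values in $[0,\infty]$.

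\begin{lemma}\label{lem.key}
Let $Y\ge0$ be c\`adl\`ag and adapted, and put $I_t=\int_0^tY_r\,\kappa(dr)$. Suppose that $\BE I_\infty<\infty$ and that $Y-I$ is a supermartingale.
\begin{enumerate}[\rm(i)]
\item For every stopping time $T$ and every $t\ge0$,
\[
\BE\big[e^{-\kappa(T,t)}Y_t;\,T\le t\big]\le\BE[Y_T;\,T\le t].
\]
\item Almost surely, for all $0\le s\le t$ with $\kappa(s,t)<\infty$: if $Y_s=0$ or $s$ is singular, then $Y_t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1.} We prove (i). By the Doob--Meyer decomposition, $Y-I$ is a local martingale $M$ minus an increasing process. Let $J_r=\exp(-\int_{T\wedge r}^r(q\wedge n)\,dC)$. Integration by parts gives, on $\{T\le r\}$,
\[
J_rY_r\le Y_T+\int_{(T,r]}J\,dM+\int_0^\infty Y\,(q-q\wedge n)\,dC .
\]
We localize the stochastic integral and apply Fatou's lemma to the left side. Since $e^{-\kappa(T,t)}\le J_t$, we obtain
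\[
\BE\big[e^{-\kappa(T,t)}Y_t;\,T\le t\big]\le\BE[Y_T;\,T\le t]+\BE\int_0^\infty Y\,(q-q\wedge n)\,dC .
\]
The last term tends to $0$ as $n\to\infty$, by dominated convergence.

{\bf Step 2.} We estimate the upcrossings near zero. Fix $t$ and $\varepsilon>0$. Put $T_0'=0$ and, for $i\ge1$,
\[
T_i=\inf\{r\ge T'_{i-1}:Y_r<\varepsilon\},\qquad T'_i=\inf\{r\ge T_i:Y_r>2\varepsilon\}.
\]
When these times are finite, $Y_{T_i}\le\varepsilon$ and $Y_{T_i'}\ge2\varepsilon$. Since $Y$ has left limits, $T_i\to\infty$. Thus
\begin{equation}\label{eq.cover}
\{r:Y_r<\varepsilon\}\subset\bigcup_{i\ge1}[T_i,T_i')\subset\{r:Y_r\le2\varepsilon\}.
\end{equation}
By optional stopping, for every $k$,
\[
\BE\sum_{i=1}^k\big(Y_{T'_i\wedge t}-Y_{T_i\wedge t}\big)\le\BE\int_0^\infty\one_{\{Y_r\le2\varepsilon\}}Y_r\,\kappa(dr)=:\delta(\varepsilon).
\]
By dominated convergence, $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. A term with $T_i'\le t$ is at least $\frac12Y_{T_i'}$. At most one term has $T_i\le t<T_i'$, and it is at least $-\varepsilon$. The other terms vanish. Put
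\[
\Sigma_\varepsilon=\sum_{i\ge1}\one_{\{T_i'\le t\}}e^{-\kappa(T'_i,t)}Y_t .
\]
Then, by (i),
\[
\BE\Sigma_\varepsilon\le\BE\sum_{i\ge1}\one_{\{T_i'\le t\}}Y_{T'_i}\le2\varepsilon+2\delta(\varepsilon).
\]
Fatou's lemma now gives $\liminf_n\Sigma_{1/n}=0$ a.s.

{\bf Step 3.} We prove (ii). Fix a path with $I_\infty<\infty$ and $\liminf_n\Sigma_{1/n}=0$. Let $s\le t$ be as in (ii), and suppose that $Y_t>0$. If $s$ is singular, then $Y_{s-}=0$, because otherwise $I_s=\infty$. So $Y_s=0$ or $Y_{s-}=0$.

Let $2\varepsilon<Y_t$. Choose $r\le s$ such that $Y_r<\varepsilon$ and $Y<\varepsilon$ on $[r,s)$. By \eqref{eq.cover}, $r\in[T_i,T_i')$ for some $i$, and then $s\le T_i'\le t$. Hence $\Sigma_\varepsilon\ge e^{-\kappa(s,t)}Y_t>0$ for all small $\varepsilon$, a contradiction.

Thus (ii) holds a.s.\ for all rational $t$ and all $s\le t$. If $t$ is arbitrary and $Y_t>0$, then right continuity and $I_\infty<\infty$ give a rational $t'>t$ with $Y_{t'}>0$ and $\kappa(t,t')<\infty$. So the general case follows.
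\end{proof}

\section{Location of zeros of supersolutions}

Our test functions are
\[
\mathcal U=\{\eta\in\mathfrak D(A^*):\ \eta\ge0,\ \ \eta,\,A^*\eta\in L^1(E;m)\cap L^\infty(E;m)\}.
\]
We always take the version $\eta=\hat R_1(\eta-A^*\eta)$. Under (A3) it is cofinely continuous, so $\eta\ge0$ everywhere.

\begin{definition}\label{def.sup}
A function $u:E\to[0,\infty]$ is a \emph{supersolution} if $u\in L^1(E;m)+L^\infty(E;m)$, $\int u\,d\nu<\infty$, and
\begin{equation}\label{eq.weak}
\langle u,-A^*\eta\rangle+\int u\eta\,d\nu\ge0,\qquad\eta\in\mathcal U .
\end{equation}
If $\nu$ is not absolutely continuous with respect to $m$, we also require that $u$ be finely continuous outside a polar set.
\end{definition}

In the symmetric case quasi-continuous functions meet the last requirement \cite[Theorem 4.2.2]{FOT}. Some such requirement is needed, as an example in \cite{K} shows. Our class $\mathcal U$ is contained in the class of test functions of \cite[Theorem 1]{K}.

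\begin{lemma}\label{lem.exc}
If $u$ is a supersolution, there is a $1$-excessive function $w$ such that
\begin{equation}\label{eq.w}
u+R_1(u\cdot\nu)=w<\infty\quad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq.mass}, $p=R_1(u\cdot\nu)$ is integrable. Test \eqref{eq.weak} with $\eta=\hat R_{\alpha+1}h$, where $h\ge0$ is bounded and integrable. This gives
\[
u-(\alpha+1)R_{\alpha+1}u+R_{\alpha+1}(u\cdot\nu)\ge0\quad\text{a.e.}
\]
Since $R_{\alpha+1}(u\cdot\nu)=p-\alpha R_{\alpha+1}p$ a.e., the function $w_0=u+p$ satisfies $\alpha R_{\alpha+1}w_0\le w_0$ a.e.

The same inequality holds for $w_0\wedge k$. By (A2) and the resolvent equation, the functions $\alpha R_{\alpha+1}(w_0\wedge k)$ are $1$-excessive and increase with $\alpha$ and $k$. Their supremum $w$ is $1$-excessive, and $w\le w_0$ a.e. By strong continuity in $L^1(E;m)$, $w\ge f$ a.e.\ for every bounded integrable $f$ with $0\le f\le w_0$. So $w=w_0$ a.e.
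\end{proof}

For a supersolution $u$ put
\[
\check u(x)=\sup_{k\ge1}\ \limsup_{n\to\infty}\ nR_n(u\wedge k)(x),\qquad x\in E .
\]
This function depends only on the $m$-class of $u$. It equals $u$ everywhere if $u$ is finely continuous.

\begin{theorem}\label{th.prop}
Let $u$ be a supersolution.
\begin{enumerate}[\rm(i)]
\item $\check u=u$ a.e.\ and $\nu$-a.e. The function $\check u$ is finely continuous outside a polar subset of $N_\nu$, and $N_\nu\cap\{\check u>0\}$ is polar.
\item The set $\{\check u=0\}$ is $\nu$-absorbing.
\item If $x\in E_\nu$ and $\check u(x)=0$, then $P_x$-a.s.\ $\check u(X_t)=0$ for all $t<\sigma$. Hence $R_1^{E_\nu}u(x)=0$. If moreover $G_1^{E_\nu}(x,\cdot)>0$ a.e.\ on $E_\nu$, then $\check u\equiv0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use \eqref{eq.weak} only through \eqref{eq.w}. Let $p=R_1(u\cdot\nu)$. By (F1), $p\le w$ everywhere, and by (F3) the set $\Lambda=\{w=\infty\}$ is polar.

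{\bf Step 1.} Points outside $\Lambda$. On $E\setminus\Lambda$ the function $w-p$ is finely continuous and equals $u$ a.e. Hence $\check u=w-p$ there. By Definition \ref{def.sup} and (F1), $\check u=u$ $\nu$-a.e., so $p=R_1(\check u\cdot\nu)$. By \eqref{eq.easy}, $N_\nu\cap\{\check u>0\}\subset\Lambda$.

Let $\lambda$ be an initial law with $\int w\,d\lambda<\infty$. Put $Y_t=e^{-t}\check u(X_t)$ and $I_t=\int_0^tY\,d\kappa$. Under $P_\lambda$ the process $Y$ is c\`adl\`ag, $\BE_\lambda I_\infty=\int p\,d\lambda<\infty$, and
\[
Y_t-I_t=e^{-t}w(X_t)-\BE_\lambda[I_\infty\,|\,\FF_t]
\]
is a supermartingale. By Lemma \ref{lem.key}(ii), property \eqref{eq.abs} holds $P_\lambda$-a.s.\ for $F=\{\check u=0\}$. It therefore holds for every initial law that does not charge $\Lambda$. The Markov property at positive rational times now shows that, from every starting point, \eqref{eq.abs} holds a.s.\ for all $s>0$.

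{\bf Step 2.} Points of $\Lambda$. Let $x\in\Lambda\cap E_\nu$, and put $\xi_t=e^{-t-\kappa(0,t)}\check u(X_t)$ for $t>0$. By the Markov property and Lemma \ref{lem.key}(i) with $T=0$, the process $(\xi_t\wedge k)_{t>0}$ is a bounded $P_x$-supermartingale for each $k$. So $\xi_t$ has a limit in $[0,\infty]$ as $t\searrow0$ along the rationals.

Since $x\in E_\nu$, we have $\kappa(0,t)\to0$. Also $\check u(X)$ is right-continuous on $(0,\infty)$. Therefore $\lim_{t\searrow0}\check u(X_t)$ exists $P_x$-a.s. The limit is constant by the zero-one law, and it equals $\check u(x)$ by the definition of $\check u$. By (F2), this completes the proof of (i).

For (ii) it remains to check \eqref{eq.abs} with $s=0<t$, when the process starts at a point $x\in\Lambda$ with $\check u(x)=0$. If $x\in N_\nu$, then $\kappa(0,t)=\infty$ and there is nothing to prove. If $x\in E_\nu$, then
\[
\BE_x[\xi_r\wedge1]\le\lim_{r'\searrow0}\BE_x[\xi_{r'}\wedge1]=0,\qquad r>0 .
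\]
So a.s.\ $\kappa(0,t)<\infty$ implies $\check u(X_r)=0$ for all rational $r\in(0,t)$. Step 1 with $s=r$ gives $\check u(X_t)=0$.

{\bf Step 3.} We prove (iii). Let $t<\sigma\wedge\zeta$. Then $X_{\gamma_t}\in E_\nu$, so $\kappa(\gamma_t,t)<\infty$ by Lemma \ref{lem.N}(ii). By \eqref{eq.gamma}, either $\gamma_t=0$ or $\gamma_t$ is singular. In both cases (ii) gives $\check u(X_t)=0$. Hence $R_1^{E_\nu}u(x)=0$. The last assertion follows because $u=0$ a.e.\ on $N_\nu$, by (i).
\end{proof}

\begin{remark}\label{rem.green}
Suppose that (A1) holds but (A2) fails. Then $R_1\one_C\not\equiv0$ for some $m$-null set $C$. This function is finely continuous and vanishes a.e. So the $m$-class of a finely continuous supersolution no longer determines its zero set.
\end{remark}

\section{Characterization of zero sets}

\begin{theorem}\label{th.char}
A set $F\subset E$ is the zero set of a finely continuous supersolution if and only if
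\begin{enumerate}
\item[\rm(Z1)] $F=\{\phi=0\}$ for some finely continuous $\phi\ge0$ with $\int\phi\,d\nu<\infty$, and
\item[\rm(Z2)] $F$ is $\nu$-absorbing.
\end{enumerate}
The supersolution can then be chosen bounded.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{th.prop}(ii), with $\phi=u$.

Assume (Z1) and (Z2). Choose an integrable $f$ with $0\le f\le1$ and $\{f=0\}=F$. The function $R^\nu_1f$ vanishes on all of $N_\nu$, which need not lie in $F$. We therefore switch the potential off away from $F$. Put
\[
\lambda_n=\one_{\{\phi>1/n\}}\cdot\nu,\qquad\nu_n=\one_{\{\phi\le1/n\}}\cdot\nu+f\cdot m,\qquad u_n=R_0^{\nu_n}f ,
\]
and let $\kappa_n$ be the cost of $\nu_n$.

{\bf Step 1.} The set $F$ is $\nu_n$-absorbing. By (Z1) the measure $\lambda_n$ is finite, so $R_1\lambda_n<\infty$ outside a polar set. By the Markov property, the cost of $\lambda_n$ is a.s.\ finite on every interval $[s,t]$ with $s>0$. If the process starts in $F$, this holds for $s=0$ as well, because $\phi(X_r)<1/n$ for small $r$. So, whenever $s>0$ or $X_0\in F$, the costs $\kappa_n(s,t)$ and $\kappa(s,t)$ are finite together. In particular they have the same singular times, and the claim follows from (Z2).

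{\bf Step 2.} Zeros of $u_n$. Since $\kappa_n(0,t)\ge\int_0^tf(X_r)\,dr$, we have $u_n\le1$. The resolvent equation gives $u_n=R_1^{\nu_n}(f+u_n)$, so $u_n$ is finely continuous by Lemma \ref{lem.res}. By Step 1, $u_n=0$ on $F$. A path starting in $\{\phi>1/n\}$ stays there for a positive time. During that time $f(X_t)>0$ and $\kappa_n(0,t)\le t$. Hence $u_n>0$ on $\{\phi>1/n\}$.

{\bf Step 3.} Each $u_n$ is a supersolution. By Lemma \ref{lem.res}, $\int u_n\,d\nu_n\le\int f\,dm$. Since $\lambda_n$ is finite, $\int u_n\,d\nu<\infty$. The function $f+u_n$ vanishes on $F$. So Step 1, \eqref{eq.L0} and \eqref{eq.res} give
\[
u_n+R_1(u_n\cdot\nu_n)=R_1(f+u_n).
\]
All three terms are bounded. Multiply by $\eta-A^*\eta$, where $\eta\in\mathcal U$, and integrate. This yields $\langle u_n,-A^*\eta\rangle+\int u_n\eta\,d\nu_n=\langle f,\eta\rangle$, that is,
\[
\langle u_n,-A^*\eta\rangle+\int u_n\eta\,d\nu=\langle f(1-u_n),\eta\rangle+\int u_n\eta\,d\lambda_n\ge0 .
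\]

{\bf Step 4.} Conclusion. Choose $c_n>0$ with $\sum_nc_n(1+\int u_n\,d\nu)<\infty$. The series $u=\sum_nc_nu_n$ converges uniformly and in $L^1(E;\nu)$. So $u$ is a bounded finely continuous supersolution, and $\{u=0\}=F$ by Step 2.
\end{proof}

\begin{remark}
The constructed function is at most a multiple of $R_0f$. If $\hat R_01<\infty$ a.e., we may choose $f$ with $\langle f,\hat R_01\rangle<\infty$. So in that case Theorem \ref{th.char} also holds within the class $L^1(E;m)\cap L^1(E;\nu)$ used in \cite{K}.
\end{remark}

A general supersolution may have no fine limit at some points of $N_\nu$, and in \cite{K} its precise version is set equal to zero on $N_\nu$. With that convention we can describe the zero sets of all supersolutions.

\begin{corollary}
The sets $\{\check u=0\}\cup N_\nu$, where $u$ runs over all supersolutions, are exactly the sets that contain $N_\nu$ and satisfy {\rm(Z1)} and {\rm(Z2)}.
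\end{corollary}
\begin{proof}
One inclusion follows from Theorem \ref{th.char}. For the other, let $u$ be a supersolution. By Theorem \ref{th.prop}(i), condition (Z1) holds with $\phi=\psi\cdot(\check u\wedge1)$. A path can be in the polar set $N_\nu\cap\{\check u>0\}$ only at time $0$, and then $\kappa(0,t)=\infty$ for all $t>0$. So (Z2) follows from Theorem \ref{th.prop}(ii).
\end{proof}

\section{Zero sets and Green functions}

In this section and the next we assume (A3). We first show that $H_\nu$ consists of the points from which the dual process can reach $\hat N_\nu$ at finite cost. Put
\[
v(y)=\hat\BE_y\,e^{-\hat\sigma-\hat\kappa(0,\hat\sigma)},\qquad y\in E .
\]

\begin{lemma}\label{lem.H}
We have $H_\nu=\{v>0\}$. If $m(E\setminus H_\nu)=0$, then $H_\nu=E$.
\end{lemma}
\begin{proof}
Only the dual process occurs in this proof, so we drop the hats. Clearly $v=1$ on $N_\nu$. Let $y\in E_\nu$.

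Suppose that $W$ is as in the definition of $H_\nu$. Then $\kappa(0,\tau_W)<\infty$ $P_y$-a.s.\ on $\{\tau_W<\infty\}$, and $\sigma\le\tau_W<\infty$ with positive probability. So $v(y)>0$.

Conversely, let $v(y)=2\varepsilon>0$. For $z\in E_\nu$ and $s\searrow0$,
\[
\BE_z\big[(1-v)(X_s);\,s<\sigma\wedge\zeta\big]=\BE_z\big[1-e^{-(\sigma-s)-\kappa(s,\sigma)};\,s<\sigma\wedge\zeta\big]\nearrow1-v(z).
\]
Thus $1-v$ is excessive for the process killed on leaving $E_\nu$. It is therefore Borel and finely continuous on $E_\nu$ (see \cite[Section III.5]{BG}). So $W=\{z\in E_\nu:v(z)>\varepsilon\}$ is finely open, $y\in W$, and $\tau_W\le\sigma$. By the strong Markov property and \eqref{eq.path},
\[
\varepsilon\int_WG_1^W(y,z)\,\nu(dz)\le\BE_y\int_0^\sigma e^{-t}v(X_t)\,\kappa(dt)
=\BE_y\Big[e^{-\sigma}\int_0^\sigma e^{-\kappa(t,\sigma)}\,\kappa(dt)\Big]\le1 .
\]
Since $X_{\tau_W}\notin W$, we also have
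\[
2\varepsilon=v(y)\le\BE_y[v(X_{\tau_W});\,\tau_W<\infty]\le\varepsilon+\omega_W(y,N_\nu).
\]
Hence $y\in H_\nu$.

Finally, $v(y)\ge\BE_y[e^{-t-\kappa(0,t)}v(X_t);\,t<S]$ by the Markov property and $S\le\sigma$. Integrating against $e^{-t}\,dt$ gives $v\ge R_2^\nu v$. For $y\in E_\nu$ the measure $R^\nu_2(y,\cdot)$ is non-zero and absolutely continuous. So $v>0$ a.e.\ implies $v>0$ everywhere.
\end{proof}

\begin{lemma}\label{lem.dual}
Let $f\ge0$ be bounded and integrable. Then $L_1^\nu f\equiv0$ if and only if $f=0$ a.e.\ on $H_\nu$. Moreover, $m(N_\nu\setminus H_\nu)=0$.
\end{lemma}
\begin{proof}
Put $Ka=R_1(a\cdot\mu)$ and $K^qa(x)=\BE_x\int_0^\infty e^{-t-\kappa(0,t)}a(X_t)\,dA^\mu_t$. We need the known duality relation (cf.\ \cite{G71})
\begin{equation}\label{eq.dual}
\int b\,K^qa\,d\mu=\int a\,\hat K^qb\,d\mu,\qquad a,b\ge0 .
\end{equation}
To check it, let $q$, $a$, $b$ be bounded. Then $\gamma_t=0$, and \eqref{eq.path} gives $K^qa=Ka'$ with $a'=a-qK^qa$. In the same way $\hat K^qb=\hat Kb'$ with $b'=b-q\hat K^qb$. Both sides of \eqref{eq.dual} are then equal to
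\[
\int b'Ka'\,d\mu+\int q\,K^qa\,\hat K^qb\,d\mu .
\]
For general $q$ apply this to $q\wedge n$ and use dominated convergence. Unbounded $a$, $b$ are then handled by monotone convergence.

Since $m\ll\mu$, we can integrate \eqref{eq.res} with respect to $m$ and apply \eqref{eq.dual}. With $\rho=\hat R_11$ this gives
\[
\int L_1^\nu f\,dm=\big\langle f,\ \rho-\hat R^\nu_11-\hat K^q(q\rho)\big\rangle .
\]
We have $\int_0^te^{-\hat\kappa(0,s)}\hat\kappa(ds)=1-e^{-\hat\kappa(0,t\wedge\hat S)}$. So the strong Markov property gives
\[
\hat K^q(q\rho)(y)=\hat\BE_y\int_0^{\hat\zeta}e^{-t}\big(1-e^{-\hat\kappa(0,t\wedge\hat S)}\big)\,dt .
\]
Consequently,
\[
\int L_1^\nu f\,dm=\int f(y)\,\hat\BE_y\Big[e^{-\hat\kappa(0,\hat S)}\int_{\hat S\wedge\hat\zeta}^{\hat\zeta}e^{-t}\,dt\Big]\,m(dy).
\]
By Lemma \ref{lem.N}(iii) and Lemma \ref{lem.H}, the expectation is non-zero exactly when $y\in H_\nu$. Since $L^\nu_1f$ is finely continuous, the first assertion follows.

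Since $S\le\sigma$, we have $R_1^\nu\one_{N_\nu}\equiv0$. By \eqref{eq.dual}, $\hat\psi=0$ a.e.\ on $N_\nu$. So almost every point of $N_\nu$ lies in $\hat N_\nu\subset H_\nu$.
\end{proof}

\begin{lemma}\label{lem.Ff}
Let $f\ge0$ be bounded and integrable, with $f=0$ a.e.\ on $H_\nu$. Then the set $F_f=\{R^\nu_1f=0\}$ contains $N_\nu$ and satisfies {\rm(Z1)} and {\rm(Z2)}.
\end{lemma}
\begin{proof}
The function $\phi=R_1^\nu f$ vanishes on $N_\nu$, and it gives (Z1) by Lemma \ref{lem.res}. By Lemma \ref{lem.dual} and \eqref{eq.res}, the sum $\phi+R_1(\phi\cdot\nu)=R_1f$ is bounded and $1$-excessive. As in Step 1 of the proof of Theorem \ref{th.prop}, Lemma \ref{lem.key} applies to $e^{-t}\phi(X_t)$ under every $P_x$. This gives (Z2).
\end{proof}

\begin{theorem}\label{th.green}
A set $F\subset E$ is the zero set of a finely continuous supersolution if and only if it satisfies {\rm(Z1)} and
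\begin{enumerate}
\item[\rm(Z3)] $R_1^{E_\nu}\one_{E\setminus F}=0$ on $F\setminus N_\nu$,
\item[\rm(Z4)] $m(H_\nu\setminus F)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f\ge0$ be bounded and integrable with $\{f=0\}=F$. If $F$ is a zero set, then (Z3) follows from Theorem \ref{th.prop}(iii). Condition (Z4) follows from (Z2), \eqref{eq.L0} and Lemma \ref{lem.dual}.

Conversely, assume (Z1), (Z3) and (Z4). By (Z4) and Lemma \ref{lem.Ff}, the set $F_f$ is $\nu$-absorbing and contains $N_\nu$. Since $S\le\sigma$, we have $R^\nu_1f\le R_1^{E_\nu}f$, so $F\subset F_f$ by (Z3).

On the finely open set $E_\nu\setminus F$ we have $R_1^\nu f>0$. Hence $F_f\setminus F\subset N_\nu\setminus F$. By \eqref{eq.easy}, the last set lies in $\{R_1(\phi\cdot\nu)=\infty\}$, with $\phi$ from (Z1), and so it is polar. Thus a.s.\ $X_t\in F_f$ implies $X_t\in F$ for all $t>0$. It follows that $F$ is $\nu$-absorbing, and Theorem \ref{th.char} applies.
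\end{proof}

\section{Strong maximum principle}

We say that the SMP holds for $-A+\nu$ if every finely continuous supersolution that vanishes at one point vanishes on $E$.

\begin{theorem}\label{th.smp}
\begin{enumerate}[\rm(i)]
\item Every supersolution vanishes a.e.\ on $H_\nu$. There is a bounded finely continuous supersolution that vanishes on $N_\nu$ and is strictly positive a.e.\ outside $H_\nu$. In particular, a non-trivial supersolution exists if and only if $H_\nu\ne E$.
\item Let $G_1>0$. The SMP holds for $-A+\nu$ if and only if $N_\nu=\emptyset$ or $H_\nu=E$.
\item Let $G_1>0$, and let all points be polar. The SMP holds for $-A+\nu'$ for all potentials $\nu'\le\nu$ if and only if $N_\nu=\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The first assertion follows from Theorem \ref{th.prop}(ii), \eqref{eq.L0} and Lemma \ref{lem.dual}.

For the second, take a bounded integrable $f\ge0$ with $\{f=0\}=H_\nu$. By Lemma \ref{lem.Ff} and Theorem \ref{th.char}, the set $F_f\supset N_\nu$ is the zero set of a bounded finely continuous supersolution. For $x\in F_f\cap E_\nu$ we have $R^\nu_nf(x)=0$, so
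\[
nR_nf(x)\le\|f\|_\infty\,\BE_x\int_0^\infty ne^{-nt}\big(1-e^{-\kappa(0,t)}\big)\,dt\to0\quad\text{as }n\to\infty.
\]
Since $nR_nf\to f$ in $L^1(E;m)$, almost every point of $F_f\cap E_\nu$ lies in $H_\nu$. The same is true of $N_\nu$, by Lemma \ref{lem.dual}. So $m(F_f\setminus H_\nu)=0$. The last assertion now follows from Lemma \ref{lem.H}.

(ii) If $N_\nu=\emptyset$, the SMP follows from Theorem \ref{th.prop}(iii). If $H_\nu=E$, the only finely continuous supersolution is $0$. In the remaining case, (i) gives a non-trivial supersolution with a zero.

(iii) If $N_\nu=\emptyset$, then $N_{\nu'}=\emptyset$ and (ii) applies. Conversely, let $x_0\in N_\nu$. By Lemma \ref{lem.N}(i) and monotone convergence, we can choose $k_n$ such that $q_n=(q\wedge k_n)\one_{B(x_0,1/n)}$ satisfies
\[
P_{x_0}\Big(\int_0^{1/n}q_n(X_t)\,dA^\mu_t<n\Big)\le2^{-n}.
\]
Put $\nu'=(\sup_nq_n)\cdot\mu\le\nu$. By the Borel--Cantelli lemma, $x_0\in N_{\nu'}$.

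The density $\sup_nq_n$ is bounded outside each ball centred at $x_0$. So $F=\{x_0\}$ satisfies (Z1) for $\nu'$, with a continuous $\phi$. Since $\{x_0\}$ is polar and $X$ is quasi-left continuous, a.s.\ the path stays at a positive distance from $x_0$ on each compact subinterval of $(0,\zeta)$. So $\nu'$ has no singular times before $\zeta$. The set $F$ can be visited only at time $0$, and then every interval $[0,t]$ with $t>0$ has infinite cost. Hence $F$ is $\nu'$-absorbing. By Theorem \ref{th.char}, the SMP fails for $-A+\nu'$.
\end{proof}

\begin{remark}
In \cite{Ancona,BP} the inequality \eqref{eq.main} is understood between measures, and $Vu$ need not be integrable. Suppose that $Au\le\lambda$ weakly, for a finite measure $0\le\lambda\le Vu\cdot m$. Then $\lambda=V'u\cdot m$ for some $V'\le V$, and $u$ is a supersolution for $V'$. So part (iii) is the criterion for the SMP in this wider class.
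\end{remark}

\section{Self-adjoint operators and examples}

\subsection{Self-adjoint operators}

Let $A$ be the operator of a regular symmetric Dirichlet form, and assume (A2). Then $\hat X=X$, and semipolar sets, polar sets and sets of capacity zero are the same \cite[Sections 4.1, 4.2]{FOT}. The next result is a counterpart, for all such operators, of the decomposition found by Orsina and Ponce \cite{OP20} for the Laplacian.

\begin{corollary}
The set $E_\nu$ has a countable partition into finely open sets $O_j$ such that $R_1^{E_\nu}(x,\cdot)$ is equivalent to $\one_{O_j}\cdot m$ for $x\in O_j$. A set $F$ is the zero set of a finely continuous supersolution if and only if it satisfies {\rm(Z1)}, the set $F\setminus N_\nu$ is a union of some of the $O_j$, and $H_\nu\setminus N_\nu\subset F$.
\end{corollary}
\begin{proof}
The kernel $Q=R_1^{E_\nu}$ on $E_\nu$ is symmetric by (F4), and it maps bounded functions to finely continuous ones. For $C\subset E_\nu$ let $Z=\{x\in E_\nu:Q\one_C(x)=0\}$. On $Z$ we have $Q(Q\one_C)=0$, and so $Q\one_{E_\nu\setminus Z}=0$. By symmetry, $Q\one_Z=0$ a.e.\ on the finely open set $E_\nu\setminus Z$, hence everywhere on it.

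It follows that any two of the non-zero measures $Q(x,\cdot)$ are equivalent or mutually singular. As they are absolutely continuous, there are countably many equivalence classes. Let $O_j$ be the corresponding sets of points $x$. If the measures of class $j$ are equivalent to $\one_C\cdot m$, then $O_j=\{Q\one_C>0\}$. So $O_j$ is finely open and carries these measures. If a set $C'\subset O_j$ is null for them, then $Q\one_{C'}\equiv0$, and $m(C')=0$ by symmetry. This proves the first assertion.

Under (Z1) the sets $O_j\setminus F$ and $(H_\nu\cap E_\nu)\setminus F$ are finely open (see the proof of Lemma \ref{lem.H}). So each of them is empty if it is null. Also $N_\nu\setminus F$ is polar, by \eqref{eq.easy}. Thus (Z3) and (Z4) reduce to the stated conditions.
\end{proof}

Every countable sum $\nu$ of finite measures splits as $\nu_d+\nu_c$, where $\nu_d$ is a potential and $\nu_c$ is carried by a polar set. Definition \ref{def.sup} makes sense for such $\nu$.

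\begin{proposition}\label{prop.conc}
Every supersolution for $\nu_d+\nu_c$ satisfies the conclusions of Theorem \ref{th.prop} for the potential $\nu_d$. If $\nu_c$ is finite, the finely continuous supersolutions for $\nu_d+\nu_c$ and for $\nu_d$ have the same family of zero sets.
\end{proposition}
\begin{proof}
The proof of Lemma \ref{lem.exc} gives a $1$-excessive $w$ with $w=u+R_1(u\cdot\nu_d)+r<\infty$ a.e., where $r=R_1(u\cdot\nu_c)$. In particular $r\le w$ everywhere.

Choose decreasing open sets $W_n$ that carry $\nu_c$ and whose capacities tend to $0$. Then $\sigma_n=\sigma_{W_n}\to\infty$ $P_x$-a.s.\ for a.e.\ $x$ \cite[Theorem 4.2.1]{FOT}. Fix such an $x$ with $w(x)<\infty$. By (F4), $r(x)=\BE_x[e^{-\sigma_n}r(X_{\sigma_n})]$. So the supermartingale $e^{-t}r(X_t)$, stopped at $\sigma_n$, is a martingale. Hence
\[
\BE_x\big[e^{-t}(w-r)(X_t);\,t<\sigma_n\big]\le(w-r)(x).
\]
Letting $n\to\infty$ we obtain $\alpha R_{\alpha+1}(w-r)\le w-r$ a.e. As in Lemma \ref{lem.exc}, $w-r$ has a $1$-excessive version. So \eqref{eq.w} holds for $\nu_d$, and the proof of Theorem \ref{th.prop} applies.

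If $\nu_c$ is finite, a bounded finely continuous supersolution for $\nu_d$ is also one for $\nu_d+\nu_c$. The second assertion therefore follows from the first and Theorem \ref{th.char}.
\end{proof}

\subsection{Examples}

In the examples $m$ is the Lebesgue measure.

\begin{example}[The Laplacian]\label{ex.lap}
Let $A$ be the Dirichlet Laplacian in a connected open set $E\subset\BR^d$, $d\ge3$, and let $V\in L^1_{loc}(E)$. We claim that the zero sets of non-trivial finely continuous supersolutions are exactly the $G_\delta$ subsets of $N_V$.

The set $N_V$ is polar by Remark \ref{rem.N}, so $H_V=N_V$. By Theorem \ref{th.prop}(iii), the zeros of a non-trivial $u$ lie in $N_V$. They form a $G_\delta$ set, because $u\wedge1$ is the pointwise limit of the continuous functions $nR_n(u\wedge1)$.

Conversely, let $F\subset N_V$ be a $G_\delta$ set. By Deny's theorem \cite{Deny,Choquet}, every polar $G_\delta$ set is the set of infinities of a positive superharmonic function $w$. So (Z1) holds with $\phi=g/(1+w)$, where $g>0$ is continuous and $Vg$ is integrable. Conditions (Z3) and (Z4) hold trivially, and Theorem \ref{th.green} applies.
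\end{example}

\begin{example}[L\'evy operators]
Let $X$ be a L\'evy process satisfying (A2), killed on leaving an open set $E\subset\BR^d$. Suppose that its L\'evy measure $\Pi$ charges every set of positive Lebesgue measure, as it does for the fractional Laplacian. Then the conclusion of \cite[Theorem 1]{K} holds for \emph{every} potential: if $\check u(x)=0$ for some $x\in E_\nu$, then $\check u\equiv0$.

Indeed, let $\tau$ be the exit time from $E_\nu\cap B(x,r)$, and let $C=(E_\nu\cap\{\check u>0\})\setminus B(x,2r)$. On $\{X_\tau\in C\}$ we have $\tau<\sigma$. By Theorem \ref{th.prop}(iii) and the compensation formula,
\[
0=P_x(X_\tau\in C)=\BE_x\int_0^\tau\Pi(C-X_t)\,dt .
\]
So $m(C)=0$ for every $r>0$. Thus $u=0$ a.e.\ on $E_\nu$, and also on $N_\nu$ by Theorem \ref{th.prop}(i).
\end{example}

\begin{example}[The heat operator]\label{ex.heat}
Let $E=\Omega\times(-1,1)$ with coordinates $(x,r)$, where $\Omega\subset\BR^d$ is a bounded domain, and let $A=\Delta_x-\partial_r$. The coordinate $r$ decreases along $X$ and increases along $\hat X$. The Green function $G_1((x,r),(y,r'))$ is non-zero exactly when $r'<r$.

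(a) Let $V\in L^1_{loc}(E)$. Then $N_V$ and $H_V=\hat N_V$ are polar, and the sets $\{r\le r_0\}$ are finely open. By Theorem \ref{th.green}, the zero set of a finely continuous function is the zero set of a finely continuous supersolution if and only if it has the form $\{r\le r_0\}\cup Z$, with $r_0\in[-1,1]$ and $Z\subset N_V$.

(b) Let $V=r^{-1}\one_{\{r>0\}}$. Then $N_V=\emptyset$ and $\hat N_V=\{r=0\}$, and $H_V=\{r\le0\}$ by Lemma \ref{lem.H}. Every supersolution vanishes a.e.\ on half of the cylinder, although $N_V$ is empty.

(c) Let $V=|r|^{-1}\one_{\{r<0\}}$. Then $N_V=\{r=0\}$ and $H_V=\emptyset$. The set $\{r=0\}$ satisfies (Z1) with $\phi=|r|$, so it is a zero set. Yet $X$ can reach $N_V$ at no cost from every point of $\{r>0\}$. So Theorem \ref{th.green} would be false if $H_V$ were defined through $A$ instead of $A^*$.
\end{example}

\end{document}
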